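\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[left=2.3cm,right=2.3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{Im}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\nnn}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
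\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\std}{\mathrm{std}}

\begin{document}

\title{Action-angle coordinates on coadjoint orbits and\\ multiplicity free spaces from the big Bruhat cell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alekseev, Hoffman, Lane and Li proved that action-angle charts over a convex polytope exhaust the volume of every regular coadjoint orbit of a compact Lie group. More generally, they proved this for every compact multiplicity free space whose principal isotropy group lies in a maximal torus. Their proof, like the later proof by toric degeneration, draws on the theory of canonical bases.

We give a short proof from the Iwasawa and Bruhat decompositions, Moser's trick and dominated convergence. The polytope is the region where a single unipotent matrix tends to the identity, and its volume is read off from an exact formula for a Liouville density. The argument also gives the torus equivariance of the charts and the sharp lower bound for the Gromov width of regular coadjoint orbits.
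\end{abstract}

\section{Introduction}

Every point of a symplectic manifold lies in a Darboux chart, but it is seldom easy to say how large a chart can be. We consider \emph{action-angle charts}. These are open symplectic embeddings of $U\times\T^n$, where $U\subset\R^n$ is open, $\T=\R/2\pi\Z$, and the symplectic form is
\[
\omega_{\std}=\sum_{j=1}^n dx_j\wedge d\varphi_j .
\]
A compact toric manifold has a dense chart of this kind, lying over the interior of its moment polytope.

Let $K$ be a compact connected Lie group with maximal torus $T$. A Hamiltonian $K$-manifold $(M,\omega,\mu)$ is \emph{multiplicity free} if all its non-empty reduced spaces have dimension zero. For unitary and orthogonal groups, the Gelfand--Zeitlin systems of Guillemin and Sternberg \cite{GS} provide large action-angle charts on such manifolds. For general $K$ there is the following theorem of Alekseev, Hoffman, Lane and Li. We write $\triangle(\delta)$ for the set of points of a polytope $\triangle$ at distance greater than $\delta$ from its boundary.

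\begin{theorem}[\cite{AHLL}]\label{thm:main}
Let $(M,\omega,\mu)$ be a compact connected multiplicity free $K$-manifold of dimension $2n$ whose principal isotropy group lies in $T$. There is an $n$-dimensional convex polytope $\triangle_M\subset\R^n$ such that $(\triangle_M(\delta)\times\T^n,\omega_{\std})$ embeds symplectically in $(M,\omega)$ for every $\delta>0$, and
\[
\lim_{\delta\to0}\Vol(\triangle_M(\delta)\times\T^n,\omega_{\std})=\Vol(M,\omega).
\]
\end{theorem}

The purpose of this paper is to give a simple proof. As in \cite{AHLL}, the embeddings respect natural Hamiltonian $T\times T$ actions and their moment maps; the full statement is Theorem~\ref{thm:precise}. The basic special case is the following.

\begin{theorem}[\cite{AHLL}]\label{thm:orbit}
The conclusion of Theorem~\ref{thm:main} holds for every regular coadjoint orbit $\OO_\lambda$ of $K$, with its Kostant--Kirillov--Souriau form.
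\end{theorem}

We also recover the main application. Recall that the \emph{Gromov width} of a symplectic manifold is the supremum of $\pi r^2$ over the radii $r$ of standard balls of the same dimension that embed in it symplectically.

\begin{theorem}[\cite{AHLL}]\label{thm:width}
Let $K$ be simple and let $\lambda$ lie in the open positive Weyl chamber. The Gromov width of $\OO_\lambda$ is at least $2\pi\min_{\alpha}(\lambda,\alpha^\vee)$, where $\alpha$ runs over the positive roots.
\end{theorem}

This bound is sharp by \cite{CC}. For multiples of integral weights it was first proved in \cite{FLP}.

Two routes to Theorem~\ref{thm:main} are known to us. The original one uses cluster charts on a double Bruhat cell and estimates Poisson brackets by the Berenstein--Kazhdan potential. It computes the volume of the polytope through geometric crystals \cite{BK} and a comparison with the Langlands dual group \cite{ABHL}. The second, due to Hoffman and Lane \cite{HL}, extends the gradient-Hamiltonian method of \cite{HK,Kav} to singular affine varieties. Its input is a toric degeneration of base affine space, such as the one that Caldero \cite{Cal} built from the dual canonical basis. The proof below uses no cluster algebras, crystals, canonical bases or toric degenerations.

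\begin{remark}
Hoffman and Lane prove more than Theorem~\ref{thm:main}: their charts are dense, and they need no hypothesis on isotropy. We do not reprove those extensions. Also, we obtain one polytope for each reduced word of the longest Weyl group element, whereas \cite{AHLL} obtains one for each cluster seed. The theorems above do not require a comparison of the two families, and we do not make one.
\end{remark}

\subsection{Methods}

We keep the plan of \cite{AHLL}. The problem is reduced to one model space, the product of $K$ with the open Weyl chamber. Its symplectic form is deformed through a family $\Omega_s$ which, in suitable coordinates, tends to $\omega_{\std}$ over a cone as $s\to\infty$. Moser's trick then gives the charts.

The ingredients come from Poisson--Lie theory, but we prove what we need directly. The form $\Omega_1$ is a pullback of the symplectic form of the Heisenberg double, as written by Alekseev and Malkin \cite{AM}. Its reduced spaces are the dressing orbits of \cite{LW}. The isotopy to $\Omega_0$ goes back to \cite{GW,A}, and the Liouville measures of such spaces were studied in \cite{AMW}. Our coordinates are those of Soibelman \cite{S} and Lu \cite{Lu} on the big Bruhat cell, and Lemma~\ref{lem:Lu} is essentially contained in \cite{Lu}.

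What is new is the way the cone and its volume are found. On the big cell, the reduced form at level $\lambda$ is $s^{-1}$ times a difference of two terms. The first is exactly of action-angle form. The second is the pullback of the first under the map
\[
u\longmapsto u_s=e^{-s\lambda}ue^{s\lambda}
\]
of the maximal unipotent subgroup. (This is an instance of a familiar fact: over a symplectic leaf, the form of a symplectic groupoid is the difference of its source and target pullbacks.) In logarithmic coordinates the entries of $u_s$ are, up to a bounded factor, finite sums of exponentials. So $u_s\to1$ on a polyhedral cone, and there the second term disappears. Moreover the Liouville density is, up to factors tending to $1$, the reciprocal of the length of one column of $u_s$. It therefore tends to the indicator function of the cone. Since the total volume does not depend on $s$, the slices of the cone have the right volume. In \cite{AHLL18} the logic runs the other way: concentration of the Liouville measure is deduced from the known volume of the polytope.

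\subsection{Structure of the paper}

Section~\ref{sec:background} fixes notation and recalls the reduction to the model space. Section~\ref{sec:deformation} constructs the forms $\Omega_s$ and computes them on the big cell. Section~\ref{sec:cone} defines the cone and finds the volumes of its slices. Theorems~\ref{thm:main} and~\ref{thm:orbit} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:width} in Section~\ref{sec:width}.

\section{Background}\label{sec:background}

The material in this section is standard. Its key statement is Proposition~\ref{prop:model}, which describes almost all of $M$ in terms of the model space.

\subsection{Lie theory}

Let $G=KAN$ be an Iwasawa decomposition of the complexification of $K$, with $\aaa=i\ttt$, and let $B=TAN$. Let $R_+$ be the set of positive roots, $m$ their number, $2\rho$ their sum, and $\aaa_+\subset\aaa$ the open positive chamber. Fix an invariant symmetric complex bilinear form $(\cdot,\cdot)$ on $\g$ that is positive definite on $i\kk$, and use it to regard roots as elements of $\aaa$. The real bilinear form
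\[
\langle\cdot,\cdot\rangle=\im(\cdot,\cdot)
\]
vanishes on $\kk$ and on $\aaa+\nnn$. It identifies $\kk^*$ with $i\kk$ and $\ttt^*$ with $\aaa$.

Fix a reduced word for the longest element of the Weyl group, and let $\alpha_1,\dots,\alpha_m$ be the corresponding simple roots, with repetitions. Let $\psi_j\colon \mathrm{SL}_2(\C)\to G$ be the root homomorphism of $\alpha_j$, with $\psi_j(\mathrm{SU}(2))\subset K$, and let $E_j,F_j$ be its Chevalley generators. Put
\[
d_j=(E_j,F_j)=\frac{2}{(\alpha_j,\alpha_j)},\qquad
w_j=\psi_j\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad w=w_1\cdots w_m .
\]

We need one representation, $V=\bigwedge^m\g$, with a $K$-invariant Hermitian norm. Let $v_+\in\bigwedge^m\nnn$ be a unit vector and let $v_-=wv_+$. These vectors have the highest and lowest weights $\pm2\rho$. The line through $v_+$ has stabilizer $B$, so $u\mapsto uv_-$ is an embedding of $N$ in $V$. The vector $uv_--v_-$ is a sum of vectors of weights $\beta-2\rho$, where each $\beta$ is a non-empty sum of positive roots. In particular $|uv_-|\ge1$.

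\subsection{Multiplicity free spaces and the model space}

Our moment maps satisfy $\iota_{\zeta_M}\omega=d\langle\mu,\zeta\rangle$, where $\zeta_M$ generates the action of $\exp(\tau\zeta)$. Thus an invariant primitive $\Theta$ of $\omega$ determines the moment map $\langle\mu,\zeta\rangle=-\Theta(\zeta_M)$.

The \emph{model space} is $K\times\aaa_+\subset T^*K$. We write its points as $(k,\lambda)$ and put
\[
\vartheta=dk\,k^{-1},\qquad \Theta_0=\langle\lambda,\vartheta\rangle,\qquad\Omega_0=d\Theta_0 .
\]
An element $(t,g)\in T\times K$ acts by $k\mapsto t^{-1}kg^{-1}$, with moment map $(\lambda,\Ad_{k^{-1}}\lambda)$. We call the first factor the \emph{left torus}. Its reduced space at $\lambda$ is $T\backslash K\cong\OO_\lambda$. For $\xi\in\ttt$ we write $\underline\xi$ for the vector field generating $k\mapsto\exp(\tau\xi)k$.

For a Hamiltonian $K$-manifold $(M,\omega,\mu)$, the open set $K\cdot\mu^{-1}(\aaa_+)$ also carries an action of $T\times K$. The extra factor is the \emph{Thimm action} $t*(gy)=gty$, for $g\in K$ and $y\in\mu^{-1}(\aaa_+)$. Its moment map is $gy\mapsto\mu(y)$ \cite{GS}.

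We use three standard results. In the first two, $M$ is compact and connected.
\begin{enumerate}[(M1)]
\item The set $P=\mu(M)\cap\overline{\aaa_+}$ is a convex polytope, and the fibers of $\mu$ are connected \cite{Kir}, \cite[Theorem~1.1]{LMTW}.
\item There is an open face $\sigma$ of $\overline{\aaa_+}$ such that $Y=\mu^{-1}(\sigma)$ is a connected symplectic submanifold, $\mu(Y)$ is dense in $P$, and $K\cdot Y\cong K\times_{K_\sigma}Y$ is open and of full measure in $M$. Here $K_\sigma$ is the centralizer of $\sigma$, and $[K_\sigma,K_\sigma]$ acts trivially on $Y$ \cite[Section~3]{LMTW}.
\item Let a torus $S$ act effectively on a connected symplectic manifold of dimension $2\dim S$, with a moment map that is proper as a map to an open convex set. Let $Q$ be the interior of the image. Then the preimage of $Q$ has full measure and is isomorphic, as a Hamiltonian $S$-manifold, to $Q\times S\subset T^*S$ \cite{D,KL}.
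\end{enumerate}

\begin{proposition}\label{prop:model}
Let $M$ be as in Theorem~\ref{thm:main}. The relative interior $\mathring P$ of $P$ lies in $\aaa_+$ and is open in a translate of $\Lie(T/L)^*$, where $L\subset T$ is a principal isotropy group. There is a $T\times K$-equivariant map $\Phi\colon K\times\mathring P\to M$ that preserves moment maps, satisfies $\Phi^*\omega=\Omega_0$, and induces a diffeomorphism from $(L\backslash K)\times\mathring P$ onto an open set of full measure.
\end{proposition}

\begin{proof}
By (M2), the semisimple group $[K_\sigma,K_\sigma]$ lies in a principal isotropy group, which is abelian. Hence $K_\sigma=T$ and $\sigma=\aaa_+$. The stabilizers of points of $Y$ then lie in $T$, so the kernel $L$ of the $T$-action on $Y$ is a principal isotropy group. Where $T/L$ acts freely, $\mu|_Y$ is a submersion to a translate of $\Lie(T/L)^*$. Its fibers are $T$-orbits, by (M1) and multiplicity freeness. So $\dim Y=2\dim T/L$. Since $\mu\colon Y\to\aaa_+$ is proper, (M3) gives $\mu^{-1}(\mathring P)\cong\mathring P\times T/L$.

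Let $y\colon\mathring P\to Y$ be the Lagrangian section $\mathring P\times\{1\}$, and put $\Phi(k,\lambda)=k^{-1}y(\lambda)$. Everything except $\Phi^*\omega=\Omega_0$ now follows from $K\cdot Y\cong K\times_TY$. The form $\Phi^*\omega-\Omega_0$ is $K$-invariant, and the generators of $K$ annihilate it because the moment maps agree. It vanishes on $\{1\}\times\mathring P$, hence everywhere.
\end{proof}

\section{Deformation of the model space}\label{sec:deformation}

This section contains two exact formulas: the Liouville density \eqref{eq:density} and the difference formula \eqref{eq:difference}.

\subsection{A 2-form attached to a factorization}

For smooth maps $g,h,g_1,\dots,g_l$ from a manifold to $G$, define the 2-forms
\[
[g|h]=\langle g^{-1}dg\wedge dh\,h^{-1}\rangle,\qquad
[g_1|\cdots|g_l]=\sum_{j=2}^l\,[g_1\cdots g_{j-1}|g_j].
\]
The Leibniz rule gives $[f|g]+[fg|h]=[f|gh]+[g|h]$, and therefore
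\begin{equation}\label{eq:merge}
[\cdots|g|h|\cdots]=[\cdots|gh|\cdots]+[g|h].
\end{equation}
The last term vanishes if $g$ and $h$ both take values in $K$, if both take values in $AN$, or if one of them is constant. In these cases we call merging $g|h$ into $gh$, or the reverse splitting, a \emph{free move}. Free moves do not change the 2-form of a word.

The Maurer--Cartan equation gives the Polyakov--Wiegmann identity \cite{PW}
\begin{equation}\label{eq:PW}
d[g|h]=g^*\eta+h^*\eta-(gh)^*\eta,
\end{equation}
where $\eta$ is a fixed multiple of the bi-invariant 3-form $\langle\cdot,[\cdot,\cdot]\rangle$ on $G$. Note that $\eta$ vanishes on $K$ and on $AN$.

\subsection{The deformed symplectic forms}

For $(k,\lambda)\in K\times\aaa$, put $a=e^{-\lambda}$ and write $ak=k'b$ with $k'\in K$ and $b\in AN$. The map $k\mapsto k'$ commutes with left and right multiplication by $T$. Define
\[
\Omega=\tfrac12\big([k'|b]-[a|k]\big).
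\]
This form is closed by \eqref{eq:PW}. For $s>0$, let $\Omega_s$ be $s^{-1}$ times the pullback of $\Omega$ under $\lambda\mapsto s\lambda$. Let $dk$ denote the Riemannian density on $T\backslash K$ induced by $-(\cdot,\cdot)$.

\begin{proposition}\label{prop:forms}
\leavevmode
\begin{enumerate}[(i)]
\item The form $\Theta_0$ extends to a smooth family $\Theta_s$, $s\ge0$, of $T\times T$-invariant 1-forms on $K\times\aaa$ such that $d\Theta_s=\Omega_s$, $\Theta_s(\underline\xi)=\langle\lambda,\xi\rangle$, and $\Theta_s=0$ at points where $\lambda=0$.
\item Each $\Omega_s$ is symplectic on $K\times\aaa_+$. For $s>0$, its reduced form $\Omega_s^\lambda$ on $T\backslash K$ at $\lambda\in\aaa_+$ has Liouville density
\begin{equation}\label{eq:density}
\frac{\prod_{\alpha\in R_+}\sinh s\alpha(\lambda)}{s^m\,|e^{-s\lambda}kv_+|}\,dk
\end{equation}
and total volume $\Vol(\OO_\lambda)$.
\end{enumerate}
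\end{proposition}

\begin{proof}
(i) Put $\vartheta'=dk'\,k'^{-1}$. Differentiating $ak=k'b$ gives
\begin{equation}\label{eq:diff}
\Ad_a\vartheta-d\lambda-\vartheta'=\Ad_{k'}(db\,b^{-1}).
\end{equation}
Substitute this in the definition of $\Omega$. Since $\kk$ is isotropic, we get
\begin{equation}\label{eq:Omega}
2\Omega=\langle d\lambda\wedge(\vartheta+\vartheta')\rangle+\langle\vartheta'\wedge(\Ad_a-1)\vartheta\rangle .
\end{equation}
Hence $\Omega_s$ is $T\times T$-invariant and extends smoothly to $s=0$, with value $\langle d\lambda\wedge\vartheta\rangle-\frac12\langle\vartheta\wedge[\lambda,\vartheta]\rangle=\Omega_0$. As $\vartheta(\underline\xi)=\vartheta'(\underline\xi)=\xi$, it also follows that $\iota_{\underline\xi}\Omega_s=-d\langle\lambda,\xi\rangle$. Let $\mathcal E$ be the Euler vector field of $\aaa$. Then $d\iota_{\mathcal E}\Omega_s=\mathcal L_{\mathcal E}\Omega_s=\partial_s(s\Omega_s)$, so
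\[
\Theta_s=\int_0^1\iota_{\mathcal E}\Omega_{\tau s}\,d\tau
\]
has all the stated properties.

(ii) By scaling, it suffices to prove \eqref{eq:density} for $s=1$. Fix $\lambda$. The right side of \eqref{eq:diff} takes values in an isotropic subspace, as do $\Ad_a\vartheta$ and $\vartheta'$. So $\langle\vartheta'(X_1),\Ad_a\vartheta(X_2)\rangle$ is skew in $X_1,X_2$, and \eqref{eq:Omega} becomes
\[
\Omega(X_1,X_2)=\langle\vartheta'(X_1),\Ad_a\vartheta(X_2)\rangle=-\langle\vartheta'(X_1),\sinh(\ad\lambda)\vartheta(X_2)\rangle .
\]
The second equality holds because $\cosh(\ad\lambda)$ preserves $\kk$. In an orthonormal frame of $T\backslash K$, the determinant of this form is therefore $\prod_\alpha\sinh^2\alpha(\lambda)$ times the Jacobian of $k\mapsto k'$. By $T$-equivariance, that Jacobian can be computed on $K$. There the left-trivialized derivative is $\Ad_b$ acting on $\kk\cong\g/(\aaa+\nnn)$, with determinant $b^{-4\rho}=|bv_+|^{-2}=|akv_+|^{-2}$. Taking the square root gives \eqref{eq:density}.

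In particular the reduced forms are non-degenerate, as they are for $s=0$. A vector in the kernel of $\Omega_s$ is annihilated by $d\lambda$, so it must be some $\underline\xi$. Then $d\langle\lambda,\xi\rangle=0$, so $\xi=0$. Thus $\Omega_s$ is symplectic. Finally, $\Theta_s-\Theta_0$ is basic for the left torus. So $\Omega_s^\lambda$ is cohomologous to $\Omega_0^\lambda$ and has the same volume.
\end{proof}

\subsection{Coordinates on the big cell}

For $z\in\C^m$ put $h_j=(1+|z_j|^2)^{1/2}$ and $\varphi_j=\arg z_j$. Define $\kappa_j\in K$ by
\begin{equation}\label{eq:rankone}
\kappa_j=\psi_j\begin{pmatrix}z_j/h_j&-1/h_j\\1/h_j&\bar z_j/h_j\end{pmatrix}=u_jw_jq_j,\qquad
u_j=\psi_j\begin{pmatrix}1&z_j\\0&1\end{pmatrix},\quad
q_j=\psi_j\begin{pmatrix}1/h_j&\bar z_j/h_j\\0&h_j\end{pmatrix}.
\end{equation}
Let $\kappa(z)=\kappa_1\cdots\kappa_m$. The 1-form
\[
\gamma=\sum_{j=1}^m d_j\log h_j\,d\varphi_j
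\]
is smooth on all of $\C^m$.

\begin{lemma}\label{lem:Lu}
We have $\kappa(z)=uwq$ with $u\in N$ and $q\in AN$, and $z\mapsto u$ is a diffeomorphism $\C^m\to N$. The matrix entries of $u$ on $V$ are polynomials in the $z_j$, $\bar z_j$ and $h_j^{\pm1}$. Moreover $[u|w|q]=2\,d\gamma$.
\end{lemma}

\begin{proof}
Suppose inductively that $\kappa_1\cdots\kappa_{j-1}=\hat u\hat w\hat q$, with $\hat u\in N$, $\hat w=w_1\cdots w_{j-1}$ and $\hat q\in AN$. Factor $\hat qu_j=g_1g_2$, with $g_1$ in the root subgroup of $\alpha_j$ and $g_2\in AN\cap w_jANw_j^{-1}$. Then
\begin{equation}\label{eq:step}
\hat u\,\hat w\,\hat q\,u_j\,w_j\,q_j=(\hat u\cdot\hat wg_1\hat w^{-1})\,(\hat ww_j)\,(w_j^{-1}g_2w_j\cdot q_j).
\end{equation}
This has the required shape, because the root $\hat w\alpha_j$ is positive.

As $j$ varies, the roots $\hat w\alpha_j$ run once through $R_+$, so the product of their root subgroups maps diffeomorphically onto $N$. The coordinate of $g_1$ is $\hat q^{\alpha_j}z_j$ plus a function of $z_1,\dots,z_{j-1}$, and $\hat q^{\alpha_j}>0$ also depends only on those variables. Hence $z\mapsto u$ is a diffeomorphism. At each step the $A$-components are monomials in the $h_l$. The $N$-components arise by multiplication, factorization and conjugation, all of which are polynomial in exponential coordinates. This proves the claim about entries.

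The two sides of \eqref{eq:step} are related by free moves. By \eqref{eq:merge}, therefore,
\[
[u|w|q]=[u_1|w_1|q_1|\cdots|u_m|w_m|q_m]=[\kappa_1|\cdots|\kappa_m]+\sum_j[u_jw_j|q_j].
\]
The first term on the right vanishes. We have $(u_jw_j)^{-1}d(u_jw_j)=-F_j\,dz_j$, and the $E_j$-component of $dq_j\,q_j^{-1}$ is $h_j^{-2}d\bar z_j$. So
\[
[u_jw_j|q_j]=-d_j\,h_j^{-2}\im(dz_j\wedge d\bar z_j)=2d_j\;d\log h_j\wedge d\varphi_j.\qedhere
\]
\end{proof}

For $t\in T$, formula \eqref{eq:rankone} gives $\kappa_j(z_j)\,t=w_jtw_j^{-1}\,\kappa_j(t^{\alpha_j}z_j)$. Hence
\begin{equation}\label{eq:torus}
\kappa(z)\,t=wtw^{-1}\,\kappa(t^{\beta_1}z_1,\dots,t^{\beta_m}z_m),\qquad\beta_j=w_m\cdots w_{j+1}\alpha_j .
\end{equation}
Since $K/T=G/B$, the lemma and \eqref{eq:torus} show that $(t,z)\mapsto t\kappa(z)$ is a diffeomorphism from $T\times\C^m$ onto the big cell $K^\circ=K\cap BwB$. This is an open subset of full measure in $K$.

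From now on $t$, $z$ and $u$ are functions on $K^\circ$, and we regard $\gamma$ as a form on $N$ or on $K^\circ$. The group $T\times T$ acts by translations of $(t,\varphi)$, so it preserves $\gamma$. If $k=tuwq\in K^\circ$, then $ak\in t(aua^{-1})wAN$. Thus $k'$ lies in $K^\circ$ and has coordinates $t'=t$ and $u'=aua^{-1}$. Put
\[
u_s=e^{-s\lambda}ue^{s\lambda}\colon K^\circ\times\aaa\to N .
\]

\begin{proposition}\label{prop:difference}
For $s>0$, the $T\times T$-invariant form
\begin{equation}\label{eq:difference}
\Theta_s^\circ=\langle\lambda,dt\,t^{-1}\rangle+s^{-1}(\gamma-u_s^*\gamma)
\end{equation}
is a primitive of $\Omega_s$ on $K^\circ\times\aaa$. It agrees with $\Theta_s$ on the generators of $T\times T$.
\end{proposition}

\begin{proof}
Invariance holds because $k\mapsto k'$ is equivariant. To prove $d\Theta_s^\circ=\Omega_s$ we may take $s=1$. Both sides are invariant under the left torus and have contraction $-d\langle\lambda,\xi\rangle$ with $\underline\xi$. So it suffices to compare them on the slice $t=1$. There $k=uwq$ and $k'=u'wq'$, and free moves give
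\[
[a|u|w|q]=[u'|a|w|q]=[u'|w|w^{-1}awq]=[u'|w|q'|b].
\]
By \eqref{eq:merge} and Lemma~\ref{lem:Lu}, this reads $[a|k]+2\,d\gamma=2\,u'^*d\gamma+[k'|b]$, as required.

The form $\Theta_s-\Theta_s^\circ$ is now closed and invariant, so its value on a generator is a constant. At $\lambda=0$ both forms vanish on generators, so the constant is zero.
\end{proof}

\section{The tropical limit}\label{sec:cone}

We now rescale the coordinates and let $s\to\infty$. The cone is introduced in Definition~\ref{def:cone}, and the main result of the section is the volume formula of Proposition~\ref{prop:volume}.

\subsection{The definition of the cone}

Write $z_j=e^{i\varphi_j}\sinh r_j$ with $r_j>0$, so that $h_j=\cosh r_j$. By Lemma~\ref{lem:Lu} we can fix an expansion
\begin{equation}\label{eq:expansion}
uv_-=v_-+\prod_{j=1}^m(1+e^{-2r_j})^{-D}\sum_{(\beta,p)\in I}e^{p\cdot r}f_{\beta,p}(\varphi).
\end{equation}
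Here $D\ge0$ is an integer, $I$ is finite, each $\beta$ is a non-empty sum of positive roots, and $p\in\Z^m$. Each $f_{\beta,p}$ is a non-zero trigonometric polynomial with values in the weight space of weight $\beta-2\rho$.

\begin{definition}\label{def:cone}
Let $\ell_{\beta,p}(\lambda,x)=\beta(\lambda)-\sum_jp_jx_j/d_j$. Define the open convex polyhedral cone
\[
\CC=\{(\lambda,x)\in\aaa_+\times\R_{>0}^m\mid \ell_{\beta,p}(\lambda,x)>0\text{ for all }(\beta,p)\in I\},
\]
and let $\CC_\lambda\subset\R^m$ be its slice over $\lambda$.
\end{definition}

For $s>0$, the substitution $r_j=sx_j/d_j$ defines an open embedding with image of full measure,
\[
J_s\colon\aaa_+\times\R^m_{>0}\times T\times\T^m\to K\times\aaa_+,\qquad(\lambda,x,t,\varphi)\mapsto(t\kappa(z),\lambda).
\]
In these coordinates, \eqref{eq:expansion} gives
\begin{equation}\label{eq:us}
u_sv_-=v_-+\prod_{j=1}^m(1+e^{-2sx_j/d_j})^{-D}\sum_{(\beta,p)\in I}e^{-s\ell_{\beta,p}(\lambda,x)}f_{\beta,p}(\varphi).
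\end{equation}

\begin{lemma}\label{lem:dichotomy}
As $s\to\infty$, the following hold in the coordinates $J_s$.
\begin{enumerate}[(i)]
\item Over $\CC$, we have $u_s\to1$ locally uniformly with all derivatives.
\item For each $\lambda\in\aaa_+$, we have $|u_sv_-|\to\infty$ for almost all $(x,\varphi)$ with $x\notin\CC_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:us}, since $u\mapsto uv_-$ is an embedding. For (ii), discard the null set where some $\ell_{\beta,p}$ or $f_{\beta,p}$ vanishes, or where $\ell_{\beta,p}=\ell_{\beta,p'}$ for some $p\ne p'$. At a remaining point with $x\notin\CC_\lambda$, some $\ell_{\beta,p}$ is negative. The component of \eqref{eq:us} of weight $\beta-2\rho$ then has a single dominant term, and that term grows exponentially.
\end{proof}

\subsection{The volume of the slices}

\begin{proposition}\label{prop:volume}
For every $\lambda\in\aaa_+$ we have $(2\pi)^m\vol(\CC_\lambda)=\Vol(\OO_\lambda)$. Moreover $x_j\le4d_j\rho(\lambda)$ on $\CC_\lambda$.
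\end{proposition}

\begin{proof}
\textbf{Step 1 (the density in coordinates).} For $k=tuwq$, the unit vector $kv_+$ is a multiple of $tuv_-$. Hence $|e^{-s\lambda}kv_+|=e^{2s\rho(\lambda)}|u_sv_-|/|uv_-|$. By \eqref{eq:density} and \eqref{eq:difference}, the form $s\Omega_s^\lambda=d\gamma-u_s^*d\gamma$ has Liouville density
\[
\frac{\prod_\alpha(1-e^{-2s\alpha(\lambda)})}{|u_sv_-|}\cdot2^{-m}|uv_-|\,dk .
\]
Let $s\to\infty$ with $k$, rather than $x$, held fixed. Conjugation by $e^{-s\lambda}$ contracts $N$ to the identity, so $u_s\to1$ and $u_s^*d\gamma\to0$. Therefore $2^{-m}|uv_-|\,dk$ is the Liouville density of $d\gamma$, which is $\prod_jd_j\tanh r_j\,dr_j\,d\varphi_j$. Substituting this back, we find that the Liouville density of $\Omega_s^\lambda$ in the coordinates $J_s$ is exactly
\[
\frac{\prod_\alpha(1-e^{-2s\alpha(\lambda)})\,\prod_j\tanh(sx_j/d_j)}{|u_sv_-|}\,dx\,d\varphi .
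\]
The coefficient lies in $[0,1]$. By Lemma~\ref{lem:dichotomy}, it tends almost everywhere to the indicator function of $\CC_\lambda\times\T^m$.

\smallskip\noindent
\textbf{Step 2 (no mass escapes to infinity).} Fix $R>4\rho(\lambda)$ and let $Q_R=\prod_j(0,d_jR]$. The matrices defining $\kappa_j$ in \eqref{eq:rankone} fill a hemisphere of a great 2-sphere in $\mathrm{SU}(2)$, and $1/h_j$ is the height above the equator. If $x\notin Q_R$, one of these heights is at most $2e^{-sR}$. The multiplication map $(S^2)^m\to T\backslash K$ is a smooth map between compact manifolds of equal dimension, so it has bounded Jacobian. Hence the region $x\notin Q_R$ has $dk$-measure $O(e^{-sR})$.

On the other hand, $|e^{-s\lambda}kv_+|\ge e^{-2s\rho(\lambda)}$. So for $s\ge1$ the density \eqref{eq:density} is at most $e^{4s\rho(\lambda)}dk$. The Liouville measure of the region $x\notin Q_R$ therefore tends to $0$.

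\smallskip\noindent
\textbf{Step 3 (the limit).} The total Liouville measure is $\Vol(\OO_\lambda)$ for every $s$. Dominated convergence on $Q_R\times\T^m$ gives
\[
\Vol(\OO_\lambda)=(2\pi)^m\vol(\CC_\lambda\cap Q_R)\qquad\text{for every }R>4\rho(\lambda).
\]
Since $\CC_\lambda$ is open, both claims follow.
\end{proof}

\begin{example}
Take $K=\mathrm{SU}(3)$ with the trace form and the word $(\alpha_1,\alpha_2,\alpha_1)$, and put $\lambda_j=\alpha_j(\lambda)$. The entries of the $3\times3$ matrix $u$ are
\[
u_{12}=z_1,\qquad u_{23}=\frac{h_2z_3+\bar z_1z_2}{h_1},\qquad u_{13}=\frac{z_1h_2z_3-z_2}{h_1}.
\]
Requiring $u_s\to1$ shows that $\CC_\lambda$ is given by $0<x_1<\lambda_1$, $0<x_2<\lambda_2$ and $0<x_3<\lambda_2+x_1-x_2$. Its volume is $\frac12\lambda_1\lambda_2(\lambda_1+\lambda_2)$, as expected.
\end{example}

\section{Main results: action-angle charts}\label{sec:main}

We first construct charts on the model space, and then transfer them to $M$ by Proposition~\ref{prop:model}.

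\subsection{Charts on the model space}

Call a 1-form $\Theta$ on $K\times\aaa_+$ \emph{admissible} if it is $T\times T$-invariant, $d\Theta$ is symplectic, and $\Theta(\underline\xi)=\langle\lambda,\xi\rangle$ for all $\xi\in\ttt$. The forms $\Theta_s$ are admissible by Proposition~\ref{prop:forms}.

\begin{lemma}[Moser's trick]\label{lem:moser}
The two ends of a smooth path $\theta_\tau$, $\tau\in[0,1]$, of admissible forms define isomorphic Hamiltonian $T\times T$-manifolds.
\end{lemma}

\begin{proof}
Define invariant vector fields $X_\tau$ by $\iota_{X_\tau}d\theta_\tau=-\dot\theta_\tau$. For every generator $\zeta$ of $T\times T$,
\[
(\partial_\tau+X_\tau)\big(\theta_\tau(\zeta)\big)=\dot\theta_\tau(\zeta)+d\theta_\tau(X_\tau,\zeta)=0 .
\]
So the flow of $X_\tau$ intertwines the moment maps. In particular it preserves $\lambda$, whose level sets are compact, so it exists for all $\tau\in[0,1]$. By Cartan's formula it pulls $d\theta_\tau$ back to $d\theta_0$.
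\end{proof}

Equip $\CC\times T\times\T^m$ with the 1-form
\[
\Theta_{\std}=\langle\lambda,dt\,t^{-1}\rangle+\sum_jx_j\,d\varphi_j
\]
and with the action of $T\times T$ that makes every $J_s$ equivariant. By \eqref{eq:torus}, this action translates the angles and has moment map
\begin{equation}\label{eq:moment}
\Big(\lambda,\ w\lambda+\sum_jx_j\beta_j\Big).
\end{equation}

\begin{theorem}\label{thm:model}
Let $U\subset\CC$ be open, with compact closure in $\CC$. There is a $T\times T$-equivariant symplectic embedding
\[
(U\times T\times\T^m,d\Theta_{\std})\hookrightarrow(K\times\aaa_+,\Omega_0)
\]
that preserves moment maps.
\end{theorem}

\begin{proof}
Use $J_s$ to identify $\CC\times T\times\T^m$ with an open subset of $K\times\aaa_+$. There, by \eqref{eq:difference},
\[
\varepsilon_s:=\Theta_s^\circ-\Theta_{\std}=\sum_j\Big(\frac{d_j}{s}\log\cosh\frac{sx_j}{d_j}-x_j\Big)d\varphi_j-\frac1s\,u_s^*\gamma .
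\]
This form is invariant and vanishes on each $\underline\xi$. By Lemma~\ref{lem:dichotomy}(i), it tends to $0$ locally uniformly with all derivatives as $s\to\infty$.

Choose a compactly supported smooth function $\chi$ on $\CC$ that equals $1$ on $U$. Extend $\chi\varepsilon_s$ by zero to $K\times\aaa_+$ and put
\[
\theta_\tau=\Theta_s-\tau\chi\varepsilon_s,\qquad\tau\in[0,1].
\]
Off the support of $\chi$ we have $d\theta_\tau=\Omega_s$. On it we have $d\theta_\tau=d\Theta_{\std}+d\big((1-\tau\chi)\varepsilon_s\big)$, which is non-degenerate for all $\tau$ once $s$ is large. Fix such an $s$. Then $\theta_\tau$ is a path of admissible forms.

Apply Lemma~\ref{lem:moser} to the path $\Theta_{\tau s}$ and then to the path $\theta_\tau$. It shows that $\Theta_0$ and $\theta_1$ define isomorphic Hamiltonian $T\times T$-manifolds. Over $U$ we have $\theta_1=\Theta_{\std}+(\Theta_s-\Theta_s^\circ)$. By Proposition~\ref{prop:difference}, this form defines the same symplectic form and the same moment map as $\Theta_{\std}$.
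\end{proof}

\subsection{Charts on multiplicity free spaces}

Let $M$ be as in Theorem~\ref{thm:main}, with $P$ and $L$ as in Proposition~\ref{prop:model}. Choose an isomorphism $T/L\cong\T^{\dim P}$, and use the dual coordinates on the affine span of $P$. The set
\[
\mathring\triangle_M=\{(\lambda,x)\in\CC\mid\lambda\in\mathring P\}
\]
is cut out by finitely many strict affine inequalities in a space of dimension $\dim P+m=n$. By Proposition~\ref{prop:volume} it is non-empty and bounded. So it is the interior of an $n$-dimensional convex polytope $\triangle_M$.

Restricted to $\mathring\triangle_M\times T\times\T^m$, the form $d\Theta_{\std}$ descends to $\omega_{\std}$ on
\[
\mathring\triangle_M\times(T/L)\times\T^m=\mathring\triangle_M\times\T^n .
\]
The $T\times T$ action and its moment map \eqref{eq:moment} descend as well. On $K\cdot\mu^{-1}(\aaa_+)\subset M$, let $T\times T$ act by the Thimm action and by the maximal torus of $K$.

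\begin{theorem}\label{thm:precise}
We have $\Vol(\mathring\triangle_M\times\T^n,\omega_{\std})=\Vol(M,\omega)$. For every $\delta>0$ there is a $T\times T$-equivariant symplectic embedding
\[
(\triangle_M(\delta)\times\T^n,\omega_{\std})\hookrightarrow(K\cdot\mu^{-1}(\aaa_+),\omega)
\]
that preserves moment maps.
\end{theorem}

\begin{proof}
Both $\mathring\triangle_M\times\T^n$ and $(L\backslash K)\times\mathring P$ carry a free Hamiltonian action of $T/L$ with moment map $\lambda$ and image $\mathring P$. By Fubini's theorem, the volume of each is $(2\pi)^{\dim P}$ times the integral over $\mathring P$ of the volumes of its reduced spaces. These reduced spaces are $\CC_\lambda\times\T^m$ and $\OO_\lambda$, which have equal volume by Proposition~\ref{prop:volume}. The first claim now follows from Proposition~\ref{prop:model}.

The closure of $\triangle_M(\delta)$ is a compact subset of $\CC$, so Theorem~\ref{thm:model} applies to some $U\supset\triangle_M(\delta)$. The resulting embedding preserves $\lambda$ and commutes with the left torus. Restrict it to $\triangle_M(\delta)\times T\times\T^m$ and divide by $L$. This gives an injective symplectic map $\triangle_M(\delta)\times\T^n\to(L\backslash K)\times\mathring P$ between manifolds of equal dimension, hence an open embedding. Compose it with the map induced by $\Phi$. Both maps are equivariant and preserve moment maps.
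\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:orbit}]
The sets $\triangle_M(\delta)$ increase to $\mathring\triangle_M$ as $\delta\to0$, so Theorem~\ref{thm:precise} implies Theorem~\ref{thm:main}. Theorem~\ref{thm:orbit} is the case $P=\{\lambda\}$ and $L=T$, in which $\mathring\triangle_M=\CC_\lambda$.
\end{proof}

\section{Main results: Gromov width}\label{sec:width}

Following \cite{FLP}, we look for a large simplex in the polytope. In that paper the simplices come from monomial bases of representations. Here one can be found directly from the definition of $\CC$.

\begin{lemma}\label{lem:simplex}
Let $\lambda\in\aaa_+$ and $c=\min_{\alpha\in R_+}(\lambda,\alpha^\vee)$. Then $\CC_\lambda$ contains the simplex $\{c>x_1>\dots>x_m>0\}$.
\end{lemma}

\begin{proof}
Since $\lambda-c\rho$ is dominant, $\ell_{\beta,p}(\lambda,cx)\ge c\,\ell_{\beta,p}(\rho,x)$. Also $\ell_{\beta,p}(\lambda,0)>0$. So it suffices to show that $\ell_{\beta,p}(\rho,x)\ge0$ when $x=(1,\dots,1,0,\dots,0)$ has $l$ ones, for $1\le l\le m$.

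Fix $\varphi$ and $y\in\R_{>0}^m$. Put $r_j=sx_j/d_j+y_j$ and $a=e^{-s\rho}$, and let $s\to\infty$. Since $\alpha_j(\rho)=1/d_j$, formula \eqref{eq:rankone} gives, for $j\le l$,
\[
a\kappa_ja^{-1}\longrightarrow\psi_j\begin{pmatrix}e^{i\varphi_j}&0\\2e^{-y_j}&e^{-i\varphi_j}\end{pmatrix}\in Bw_jB .
\]
The product $\kappa_{l+1}\cdots\kappa_m$ does not depend on $s$ and lies in $Nw_{l+1}\cdots w_mB$. Hence $a\kappa_{l+1}\cdots\kappa_mB\to w_{l+1}\cdots w_mB$ in $G/B$. As the word is reduced, $(aua^{-1})wB=a\kappa(z)B$ converges to a point of the big cell $BwB/B\cong N$. So $aua^{-1}$ converges in $N$. By \eqref{eq:expansion}, the sum
\[
\sum_{(\beta,p)\in I}e^{-s\ell_{\beta,p}(\rho,x)}\,e^{p\cdot y}f_{\beta,p}(\varphi)
\]
stays bounded for every $(y,\varphi)$. The functions $e^{p\cdot y}f_{\beta,p}(\varphi)$ are linearly independent, so no $\ell_{\beta,p}(\rho,x)$ is negative.
\end{proof}

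\begin{proof}[Proof of Theorem~\ref{thm:width}]
The simplex of Lemma~\ref{lem:simplex} is $\mathrm{GL}_m(\Z)$-equivalent to $\{x_j>0,\ \sum_jx_j<c\}$. The product of the latter with $\T^m$ contains a symplectically embedded closed ball of radius $r$ whenever $\pi r^2<2\pi c$; see \cite{T} and \cite[Proposition~2.1]{FLP}. So such a ball embeds in $\CC_\lambda\times\T^m$. Its image is compact, so it lies in $\triangle_{\OO_\lambda}(\delta)\times\T^m$ for some $\delta>0$. By Theorem~\ref{thm:precise} it embeds in $\OO_\lambda$.
\end{proof}

\end{document}
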